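# Reactivity and topology: the exact limits of pattern formation on directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which reaction schemes, with any number of species, can be destabilised by diffusion on a directed network. The largest growth rate over all networks and diffusion constants is given by a max–min formula in the Jacobian alone. For up to five species it equals the reactivity of the Jacobian, minimised over the units of concentration, so a classical necessary condition becomes necessary and sufficient. This identity fails from six species on, and the general problem is NP-hard. The identity is restored, for any number of species, when each moves on its own balanced network. Among networks with $\Omega$ nodes the directed ring is the most unstable. The ratio of diffusion constants that it requires is $1+(\pi/\sigma+o(1))/\Omega$, where $\sigma$ is determined by the Jacobian.

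---

Chemical mixtures, tissues and ecosystems can abandon a uniform state and arrange themselves in patterns. Turing showed that reaction and diffusion suffice for this [1], and his mechanism was later carried over to coupled cells [2] and to complex networks [3].

Asllani, Challenger, Pavone, Sacconi and Fanelli found that the direction of the links matters [4]. For two species and a diagonalisable Laplacian, they located the complex Laplacian eigenvalues that cause instability. These can exist even when no undirected network is unstable. Later work has treated non-diagonalisable Laplacians [5], many species [5, 6] and the weakly nonlinear regime [7], and is reviewed in [8]. These methods test a given network with given diffusion constants.

A more basic question is whether, given the reactions alone, any network can produce a pattern. On symmetric supports this is the problem of additive $D$-stability. It is solved for three species [9] and remains open in general [10], although conditions for Turing and wave bifurcations are available [11]. The Jacobian must be reactive [12] and must not be diagonally stable [9], but these conditions are not sufficient. Even when a pattern is possible, the diffusion constants must differ by a threshold amount, which is often unphysical [13].

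Here we answer the question for directed networks. We also find the fastest possible growth, the extremal networks, and the rate at which the diffusive threshold vanishes with network size. To our knowledge none of these has been determined before.

Part of the analysis borrows from robust control. A Cayley transform turns our criterion into a question about the complex structured singular value [14]. For that quantity, the change of behaviour between five and six blocks is due to Troeng [15], and NP-hardness to Toker and Özbay [16]. Its convex bound is known to be exact for non-commuting perturbations (see [17]). The new step is to show that network Laplacians, despite their sign constraints, realise these worst cases. We give direct proofs of the matrix statements in the form needed here.

The results are stated in Section I and discussed in Section II. Section III contains the remaining proofs, and the Appendix treats a model without an activator.

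## I. RESULTS

### Background

Consider $n$ species on $\Omega$ nodes, with link weights $W_{ij}\ge0$ and $W_{ii}=0$. The concentrations $u_i\in\mathbb R^n$ obey

$$\dot u_i=f(u_i)+D\sum_j\Delta_{ij}u_j,\qquad \Delta_{ij}=W_{ij}-\delta_{ij}\sum_lW_{il},\tag{1}$$

where $D=\mathrm{diag}(D_1,\dots,D_n)$ is positive. A network is *balanced* if the incoming and outgoing weights agree at each node. On such a network, the mass-conserving operator of [4] is the Laplacian of the reversed network. All the extremal networks below are balanced, so the results cover that operator too.

Write $s(A)$ for the largest real part of an eigenvalue of $A$. Let $f(u^*)=0$, and assume that the Jacobian $J$ at $u^*$ is stable, $s(J)<0$. Bringing $\Delta$ to triangular form shows that the growth rate of perturbations is

$$g(W,D)=s(I\otimes J+\Delta\otimes D)=\max_{\Lambda}s(J+\Lambda D).\tag{2}$$

The maximum is over the eigenvalues of $\Delta$, which satisfy $\mathrm{Re}\,\Lambda\le0$ by Gershgorin's theorem. Diagonalisability is not needed. Our main object is

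$$G(J)=\sup_{\Omega,\,W,\,D}g(W,D).$$

The reactions can be destabilised precisely when $G(J)>0$.

The reactivity of a real matrix $A$ is $\nu(A)=\lambda_{\max}\big((A+A^{\top})/2\big)$. It depends on the units in which the species are measured, so we define the *intrinsic reactivity*

$$r(J)=\inf_{T}\nu(TJT^{-1}),$$

where $T$ runs over positive diagonal matrices. The condition $r(J)<0$ is Lyapunov diagonal stability, a linear matrix inequality.

One system of inequalities links the two quantities. Let $V$ be a Euclidean space, let $x=(x_1,\dots,x_n)\in V^n$, and put $(Jx)_k=\sum_lJ_{kl}x_l$. Consider

$$\langle x_k,(Jx)_k\rangle\ge c\,|x_k|^2,\qquad k=1,\dots,n.\tag{3}$$

**If (3) has a nonzero solution in any $V$, then $c\le r(J)$.** To see this, multiply by $T_k^2$ and sum. The left side is then at most $\nu(TJT^{-1})\sum_kT_k^2|x_k|^2$.

### Theory of the most unstable network

Take $V=\mathbb C$, with $\langle a,b\rangle=\mathrm{Re}\,\bar ab$. By compactness there is a largest $c$ for which (3) has a nonzero solution, namely

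$$\Gamma(J)=\max_{z\in\mathbb C^n\setminus\{0\}}\ \min_{k:\,z_k\ne0}\ \mathrm{Re}\,\frac{(Jz)_k}{z_k}\ \le\ r(J).$$

A *layered ring* consists of $L$ layers of $K$ nodes, arranged in a cycle. Each node sends a link of unit weight to every node of the next layer. Its Laplacian eigenvalues include $K(e^{2\pi\mathrm i m/L}-1)$ for all integers $m$.

**Theorem 1.** *For any number of species,*

$$G(J)=\sup_F s(J+\mathrm iF)=\Gamma(J),\tag{4}$$

*where $F$ runs over real diagonal matrices. The supremum $G(J)$ is unchanged if we allow only layered rings, and only matrices $D$ in an arbitrarily small neighbourhood of a prescribed $dI$, $d>0$.*

*Proof.* If $(J+\Lambda D)z=\lambda z$, then $(Jz)_k/z_k=\lambda-\Lambda D_k$ wherever $z_k\ne0$. The real part of this ratio is at least $\mathrm{Re}\,\lambda$, so $G\le\Gamma$. The inequality $\Gamma\le\sup_Fs(J+\mathrm iF)$ is proved in the Methods.

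Finally, fix $F$, take $K=\lceil L^{3/2}\rceil$, and write $\Lambda=K(e^{2\pi\mathrm i/L}-1)=-x+\mathrm iy$. As $L\to\infty$ we have $x\to0$ and $y\to\infty$. The choice $D=dI+F/y$ tends to $dI$ and gives

$$J+\Lambda D=J+\mathrm iF+\mathrm iyd\,I-xD.$$

The term $\mathrm iyd\,I$ does not affect real parts, so $s(J+\Lambda D)\to s(J+\mathrm iF)$. ∎

The matrix $J+\mathrm iF$ describes species drifting at different speeds, as in the differential-flow instability of Rovinsky and Menzinger [18]. The analogy with directed networks is noted in [8]. Equation (4) makes it exact: the best network and the best differential flow give the same growth rate.

**Theorem 2.**

*(a) If $n\le5$, then $G(J)=r(J)$. Some directed network therefore destabilises the reactions if and only if $r(J)>0$.*

*(b) For every $n\ge6$ there is a stable $J$ with $G(J)<0<r(J)$.*

*(c) Deciding whether $G(J)>0$, for a stable rational $J$ of arbitrary size, is NP-hard.*

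Part (a) is a converse to the necessary conditions of [9, 12]. On undirected networks this converse already fails for three species (see the Appendix). Part (c) shows that, unless P = NP, no polynomial-time test can replace (4) for all $n$.

We now fix the diffusion constants and constrain the network.

**Theorem 3.** *Fix $J$ and $D$.*

*(a) Over all networks with $\Omega\ge2$ nodes,*

$$\sup_Wg(W,D)=\sup_{w>0}\,s\big(J+w(e^{2\pi\mathrm i/\Omega}-1)D\big).$$

*Thus some network of this size is unstable if and only if the directed ring is unstable for some uniform weight $w$.*

*(b) Over all networks, of any size, whose weighted out-degrees are at most a positive integer $K$,*

$$\sup_Wg(W,D)=\max_{\varphi\in\mathbb R}\,s\big(J+K(e^{\mathrm i\varphi}-1)D\big).$$

*This value is approached by layered rings.*

Rings are known to be extremal for the damping of oscillations in Markov chains [19, 20], and to be fragile in consensus problems [21]. Theorem 3 shows that they are extremal for every reaction scheme.

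Let $\chi_\Omega$ be the infimum of $D_{\max}/D_{\min}$ over all unstable pairs $(W,D)$ with $\Omega$ nodes. Two nodes realise every negative real $\Lambda$. Hence $\chi_2$ is the classical diffusive threshold, which no undirected network can lower. Put $\mathrm{osc}\,F=\max_kF_k-\min_kF_k$.

**Theorem 4.** *For any number of species, if $G(J)>0$ then*

$$\lim_{\Omega\to\infty}\Omega\,(\chi_\Omega-1)=\frac{\pi}{\sigma},\qquad \sigma=\sup_{\mathrm{osc}F>0}\frac{s(J+\mathrm iF)}{\mathrm{osc}\,F}\in(0,\infty).\tag{5}$$

When the diffusion constants may differ only by a small fraction $\epsilon$, about $\pi/(\sigma\epsilon)$ nodes are therefore necessary and sufficient. The reactions need no fine-tuning. Since $w$ can be absorbed into $D$, the unweighted directed ring attains this law.

### Applications

**1. Two species.** Let $J_{11}=a>0$, $J_{22}=-b$ and $J_{12}J_{21}=-q$. Stability means $b>a$ and $q>ab$. The choice $z=(1,0)$ gives $\Gamma\ge a$. Rescaling the units to make the off-diagonal part of $J$ antisymmetric gives $r\le a$. Hence $G(J)=J_{11}$: a suitable network cancels the inhibition almost entirely. The constant in (5) is given by

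$$\frac1\sigma=\min_{0<x<a}\ \frac{b-a+2x}{x}\sqrt{\frac{q}{(a-x)(b+x)}-1}.\tag{6}$$

The Brusselator studied on 100 nodes in [4] has $a=8$, $b=30$, $q=270$ and $D=\mathrm{diag}(1,7)$. Its classical threshold is $\chi_2=15/2$, so two nodes cannot destabilise it. Three nodes can. The directed triangle of weight $4/3$ has the eigenvalue $\Lambda=-2+2\mathrm i/\sqrt3$. There the instability condition of [4], $S_2(\mathrm{Im}\,\Lambda)^2<-S_1$, reads $-12672<-8664$. For large rings, putting $x=7/2$ in (6) gives $\pi/\sigma<24$.

**2. Nonlinear patterns.** The linear criterion yields patterned solutions of the full equations.

**Corollary.** *Let $f$ be smooth and $G(J)>0$. For every $\epsilon>0$ there are a layered ring and a matrix $D$ with $D_{\max}/D_{\min}<1+\epsilon$ for which (1) has a non-constant periodic solution that is not spatially uniform.*

**3. Species on different networks.** Suppose that species $k$ moves with its own Laplacian $\Delta^{(k)}$ on a common set of nodes. Such multiplex systems have been analysed for dense layers [22] and, recently, for arbitrary given layers, with explicit criteria when the Laplacians commute [23]. In this setting the restriction to five species disappears.

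**Theorem 5.** *For every $n$, the supremum of the growth rate over all multiplex networks with balanced layers is $r(J)$. It is already approached by real eigenvalues, with layers that are undirected weighted paths.*

For $n\le5$, a single directed network shared by all species is thus as destabilising as any balanced multiplex. From six species on, it can be strictly weaker.

## II. DISCUSSION

The criterion of [4] decides whether a given eigenvalue destabilises a given two-species model. We have classified the models that some network can destabilise, for any number of species. Up to five species the classification is a convex condition, and five cannot be improved. The reason is geometric. A Laplacian mode assigns to each species an amplitude and a phase, that is, a vector in the plane. Intrinsic reactivity is measured by vectors in a space of any dimension, and the plane suffices for five species but not for six.

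Direction also relaxes two restrictions of Turing's mechanism. The diffusive threshold vanishes at the rate (5), and the instability can arise in schemes that no choice of diffusion constants destabilises on a symmetric support.

Some questions remain outside this analysis. We have not determined the stability of the periodic solutions, which depends on the nonlinear terms. Cross-diffusion is not covered. Neither is mass-conserving transport on unbalanced networks, for which the uniform state is generally not a solution.

## III. METHODS

### A maximum principle for the dispersion relation

The following lemma is a form of Vesentini's subharmonicity theorem [24].

**Lemma 1.** *Let $A$ be a complex matrix and $E$ a nonnegative diagonal matrix. Let $R\subset\{\mathrm{Re}\,\Lambda\le0\}$ be a closed disc, sector or half-plane. Then $s(A+\Lambda E)$ has the same supremum on $R$ as on its boundary.*

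*Proof.* Let $c$ be the supremum on the boundary. For $t\ge0$, the function $h_t(\Lambda)=\mathrm{tr}\,e^{t(A+\Lambda E)}$ is entire. It is bounded on $R$, because $s(A+\Lambda E)\le\|A\|$ there. On the boundary $|h_t|\le ne^{ct}$, and the Phragmén–Lindelöf principle extends this bound to $R$.

Fix $\Lambda\in R$, and let $\lambda_j$ be the eigenvalues of $A+\Lambda E$. The Laplace transform of $h_t(\Lambda)$ in $t$ is $\sum_j(p-\lambda_j)^{-1}$, and the bound makes it holomorphic for $\mathrm{Re}\,p>c$. Its residues are positive, so poles cannot cancel. Hence $\mathrm{Re}\,\lambda_j\le c$ for all $j$. ∎

*Proof of Theorem 3.* The Dmitriev–Dynkin bound [19] (see also Theorem 2.1 of [20]) states that every Laplacian eigenvalue of an $\Omega$-node network with nonnegative weights satisfies

$$|\mathrm{Im}\,\Lambda|\le\cot(\pi/\Omega)\,|\mathrm{Re}\,\Lambda|.\tag{7}$$

The boundary of this sector consists of the points $w(e^{\pm2\pi\mathrm i/\Omega}-1)$, $w\ge0$. These are eigenvalues of the directed ring of weight $w$, and they give equal values of $s$ because $J$ is real. Lemma 1 now proves (a). For $\Omega=2$ the sector is a single ray and the claim is immediate.

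For (b), Gershgorin's theorem places the eigenvalues in the disc $|\Lambda+K|\le K$. The eigenvalues of layered rings are dense in its boundary, and Lemma 1 applies again. ∎

### Completion of the proof of Theorem 1

Call a nonzero $x\in V^n$ *$c$-expanding* if (3) is strict at every $k$ with $x_k\ne0$.

**Lemma 2.** *If a $c$-expanding vector exists in $V^n$, then there is one with $(Jx)_k=0$ whenever $x_k=0$.*

*Proof.* Choose one with maximal support. Suppose that $x_k=0$ but $(Jx)_k=v\ne0$, and replace $x_k$ by $\eta v$ with $\eta>0$ small. The existing strict inequalities persist. The new one holds because $\eta|v|^2+J_{kk}\eta^2|v|^2>c\eta^2|v|^2$. This contradicts maximality. ∎

Let $c<\Gamma(J)$. Lemma 2 gives a nonzero $z\in\mathbb C^n$ with $(Jz)_k=(c+Z_k)z_k$ and $\mathrm{Re}\,Z_k\ge0$ for all $k$, where we put $Z_k=0$ off the support. Thus $c$ is an eigenvalue of $J-\mathrm{diag}(Z_k)$. Applying Lemma 1 to the variables $-Z_1,\dots,-Z_n$ in turn yields $c\le\sup_Fs(J+\mathrm iF)$. Now let $c\uparrow\Gamma(J)$. ∎

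### Up to five species

The next lemma is the duality of Barker, Berman and Plemmons [25].

**Lemma 3.** *If $c<r(J)$, there is a real positive semidefinite matrix $X\ne0$ with $(JX)_{kk}\ge cX_{kk}$ for all $k$.*

*Proof.* Put $A=J-cI$. The diagonals of $AX$, for $X\succeq0$ with $\mathrm{tr}\,X=1$, form a compact convex set. Suppose that it misses the nonnegative orthant. Separation then gives $p\ge0$ with $\sum_kp_k(AX)_{kk}<0$ for all such $X$. By compactness we may take every $p_k>0$. Testing with rank-one $X$ and setting $T=\mathrm{diag}(\sqrt{p_k})$ gives $\nu(TJT^{-1})<c$, a contradiction. ∎

If $X$ is the Gram matrix of $x_1,\dots,x_n$, these inequalities are exactly (3).

*Proof of Theorem 2(a).* We use Barvinok's rank reduction [26], as Troeng does in [15]. Let $c<c'<r(J)$ and $A=J-cI$, and take $X$ from Lemma 3 for $c'$. The numbers $b_k=(AX)_{kk}\ge(c'-c)X_{kk}$ are nonnegative and not all zero.

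Among the matrices $Y\succeq0$ with $(AY)_{kk}=b_k$ for all $k$, choose one of least rank $\rho$. Then $\rho\ge1$. Write $Y=UU^\top$, where $U$ has $\rho$ columns.

If $\rho(\rho+1)/2>n$, some nonzero symmetric $H$ satisfies the $n$ linear equations $(AUHU^\top)_{kk}=0$. Multiply $H$ by a real number so that its largest eigenvalue is $1$. Then $U(I-H)U^\top$ is a positive semidefinite solution of smaller rank, which is impossible.

For $n\le5$ we conclude that $\rho\le2$. So $Y$ is the Gram matrix of vectors in the plane, and these solve (3). Hence $\Gamma(J)\ge c$. Letting $c\uparrow r(J)$ and using Theorem 1 gives $G=\Gamma=r$. ∎

### Six species

*Proof of Theorem 2(b).* Let $S$ be the $3\times3$ cyclic shift, $(Sx)_k=x_{k+1}$, so that $S^\top=S^2$. Set

$$J_0=\begin{pmatrix}-2I+S-3S^2&S+2S^2\\ 2I-S^2&-I\end{pmatrix}.$$

For $z=(x,w)\in V^3\times V^3$, the symmetric part of $J_0$ gives

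$$\sum_{k=1}^6\langle z_k,(J_0z)_k\rangle=-|(I+S)x-w|^2.$$

Therefore (3) holds with $c=0$ exactly when $w=(I+S)x$ and all six terms vanish. For this $w$,

$$J_0z=\big(2Sx,\ (I-S-S^2)x\big).$$

The first three terms vanish when $\langle x_k,x_{k+1}\rangle=0$ for all $k$. The last three then equal $|x_k|^2-|x_{k+1}|^2$. A nonzero solution thus consists of three orthogonal vectors of equal, nonzero length.

Such vectors exist in $\mathbb R^3$, so $r(J_0)\ge0$. They do not exist in the plane, so $\Gamma(J_0)<0$. For $0<\epsilon<-\Gamma(J_0)$, the matrix $J=J_0+\epsilon I$ satisfies $s(J)\le\Gamma(J)<0<r(J)$. For $n>6$, append uncoupled decaying species. ∎

### Many species

*Proof of Theorem 2(c).* We reduce from the NP-complete problem of 3-colouring a connected graph [27]. Let the graph have $e\ge1$ edges, and let $m$ be the total number of vertices and edges. For $\zeta\in\mathbb C^m$, define $(B\zeta)_{ab}=\zeta_a+\zeta_b+\zeta_{ab}$ on each edge $ab$. Put

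$$\beta=\min\{|B\zeta|^2:\ |\zeta_k|=1\text{ for all }k\},\qquad\delta=\frac1{14m}.$$

A colouring by cube roots of unity, with $\zeta_{ab}$ the third root, gives $\beta=0$.

Conversely, suppose that $\beta\le\delta^2$, and take a minimiser. On each edge $\big||\zeta_a+\zeta_b|-1\big|\le\delta$. With $\omega=\zeta_a/\zeta_b$ we obtain

$$|\zeta_a^3-\zeta_b^3|=|\omega-1|\,\big||1+\omega|^2-1\big|\le6\delta.$$

Rotate $\zeta$ so that one vertex has the value $1$. By connectedness, $|\zeta_a^3-1|\le6m\delta=3/7$ at every vertex. The two cube roots of unity farthest from $\zeta_a$ are at distance at least $1$, so the nearest is within $3/7$. Adjacent vertices with the same nearest root would have $|\zeta_a+\zeta_b|\ge8/7>1+\delta$. The nearest roots therefore form a proper colouring.

Now let $A=3mI-B^\top B$. This matrix is positive semidefinite, since $\|B\|^2\le3e$. With $\theta=3m^2-\delta^2$ and $\mathbf 1$ the all-ones vector, define

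$$M=\begin{pmatrix}0&A/\theta\\ \mathbf 1\mathbf 1^\top&0\end{pmatrix},\qquad J=(M-I)(M+I)^{-1}.$$

The only possible nonzero eigenvalue of $M^2$ is $\mathbf 1^\top A\mathbf 1/\theta=(3m^2-9e)/\theta\in[0,1)$. Thus $J$ is stable, rational and computable in polynomial time. For $z=(M+I)w$,

$$\mathrm{Re}\,\bar z_k(Jz)_k=|(Mw)_k|^2-|w_k|^2.\tag{8}$$

If the graph is colourable, take a unimodular $\zeta$ with $B\zeta=0$, and put $w=(t\mathbf 1,\zeta)$ with $1/m<t<3m/\theta$. Then $Mw=(3m\zeta/\theta,\ tm\mathbf 1)$. Every term in (8) is positive, so $\Gamma(J)>0$.

If $\Gamma(J)\ge0$, some nonzero $w=(p,q)$ satisfies $|w_k|\le|(Mw)_k|$ for all $k$. Then $|q_k|\le\|p\|_1$, so $p\ne0$. On the unit polydisc, the convex form $\zeta^*A\zeta$ is largest at a unimodular point, and its maximum is $3m^2-\beta$. Choose a unimodular $\xi$ with $\xi^*Aq=\|Aq\|_1$. The Cauchy–Schwarz inequality for $A$ gives

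$$\theta\|p\|_1\le\xi^*Aq\le(3m^2-\beta)\|p\|_1.$$

Hence $\beta\le\delta^2$, and the graph is colourable. By Theorem 1, $G(J)>0$ if and only if the graph is colourable. ∎

### The diffusive threshold

*Proof of Theorem 4.* Adding a multiple of $I$ to $F$ changes neither $s(J+\mathrm iF)$ nor $\mathrm{osc}\,F$. The quantity $s(J+\mathrm iF)$ is negative when $\mathrm{osc}\,F$ is small, is bounded above by $G(J)$, and is positive for some $F$. Hence $0<\sigma<\infty$.

For the upper bound, take $F$ with smallest entry $0$ and a number $x$ with $0<x<s(J+\mathrm iF)$. Put $y=x\cot(\pi/\Omega)$ and $D=I+F/y$. The number $\Lambda=-x+\mathrm iy$ is an eigenvalue of a weighted directed ring with $\Omega$ nodes, and

$$s(J+\Lambda D)=s\big(J+\mathrm iF-\tan(\pi/\Omega)F\big)-x.$$

This is positive for large $\Omega$, so $\chi_\Omega-1\le\tan(\pi/\Omega)\,\mathrm{osc}\,F/x$. Optimising over $x$ and $F$ gives $\limsup\Omega(\chi_\Omega-1)\le\pi/\sigma$.

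For the lower bound, let $c=\liminf\Omega(\chi_\Omega-1)$, which is finite. After rescaling the weights, there is a sequence of unstable systems with $D=I+\epsilon E$, $0\le E\le I$ and $\Omega\epsilon\to c$. Let $\Lambda=-x+\mathrm iy$ be a destabilising eigenvalue, and put $F=y\epsilon E$. Instability means that

$$s(J+\mathrm iF-x\epsilon E)>x.$$

In particular $0\le x\le\|J\|$. By (7), both $\|F\|$ and $\mathrm{osc}\,F$ are at most $x\Omega\epsilon/\pi$. Along a subsequence, $x$ and $F$ converge to limits satisfying

$$s(J+\mathrm iF)\ge x\ge0,\qquad\mathrm{osc}\,F\le xc/\pi.$$

Since $J$ is stable, $\mathrm{osc}\,F>0$, and so $xc>0$. It follows that $\sigma\ge x/\mathrm{osc}\,F\ge\pi/c$. ∎

*Derivation of (6).* We may take $F=\mathrm{diag}(0,y)$. An eigenvalue $\lambda$ with real part $x>0$ satisfies $uv=-q$, where $u=\lambda-a$ and $v=\lambda+b-\mathrm iy$. Put $P=a-x$ and $Q=b+x$. The real and imaginary parts of $v=-q\bar u/|u|^2$ give

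$$P>0,\qquad|u|^2=qP/Q,\qquad\mathrm{Im}\,v=(Q/P)\,\mathrm{Im}\,u.$$

Since $y=\mathrm{Im}\,u-\mathrm{Im}\,v$ and $(\mathrm{Im}\,u)^2=qP/Q-P^2$, we find

$$y^2=(Q-P)^2\Big(\frac q{PQ}-1\Big).$$

For $0<x<a$ we have $0<PQ<ab<q$, so the steps can be reversed. Maximising $x/|y|$ yields (6).

### Periodic solutions

We use the following consequence of the Hopf theorem for multiple eigenvalues [28]. Let an equilibrium of a smooth one-parameter family have an invertible Jacobian at $w_0$, and no imaginary eigenvalues for nearby $w\ne w_0$. If the number of eigenvalues with positive real part changes at $w_0$, then non-constant periodic orbits accumulate at that equilibrium and parameter value.

*Proof of the Corollary.* By Theorem 1, choose an unstable layered ring with $D$ so close to $I$ that $D_{\max}/D_{\min}<1+\epsilon$ and $D^{-1}J$ is stable. Replace $D$ by $wD$, with $0\le w\le1$, and let $\mathcal A(w)$ be the Jacobian of the full system.

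The matrix $\mathcal A(w)$ is always invertible. Indeed, $\det(J+w\Lambda D)=0$ would make $-w\Lambda$ an eigenvalue of $D^{-1}J$, although its real part is nonnegative.

The polynomial $\det(\mathcal A(w)\otimes I+I\otimes\mathcal A(w))$ is nonzero at $w=0$ and vanishes whenever $\mathcal A(w)$ has an imaginary eigenvalue. Such eigenvalues therefore occur for only finitely many $w$. The number of unstable eigenvalues is zero at $w=0$ and positive at $w=1$, so it changes at one of these values, and periodic orbits bifurcate there.

A spatially uniform orbit would solve $\dot u=f(u)$. This equation has no non-constant periodic orbit near the asymptotically stable point $u^*$, so the bifurcating orbits are not uniform. ∎

### Multiplex networks

*Proof of Theorem 5.* An eigenvector $(u_1,\dots,u_n)$, with $u_k\in\mathbb C^\Omega$, satisfies $\lambda u_k=(Ju)_k+\Delta^{(k)}u_k$. For a balanced layer,

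$$\mathrm{Re}\,u_k^*\Delta^{(k)}u_k=-\tfrac12\sum_{i,j}W^{(k)}_{ij}|u_k(i)-u_k(j)|^2\le0.$$

Thus (3) holds in $V=\mathbb C^\Omega$ with $c=\mathrm{Re}\,\lambda$, and so $\mathrm{Re}\,\lambda\le r(J)$.

Conversely, let $c<r(J)$. Lemma 3, applied to a slightly larger constant, and Lemma 2 give a $c$-expanding vector $x\in(\mathbb R^{n+1})^n$ with $(Jx)_k=0$ off its support. Put $y_k=(Jx)_k-cx_k$, so that $\langle x_k,y_k\rangle>0$ on the support.

As nodes, take a large sample of independent uniform points $\xi$ on the unit sphere, together with their antipodes. Define $u_k(\xi)=\langle x_k,\xi\rangle$ and $v_k(\xi)=\langle y_k,\xi\rangle$. Each $v_k$ sums to zero, and almost surely each nonzero $u_k$ takes distinct values. We claim that, for a large enough sample and every $k$ in the support,

$$\sum_{\xi:\,u_k(\xi)>t}v_k(\xi)\ge0\qquad\text{for all }t.\tag{9}$$

Choose $0<t_k<|x_k|$ such that $v_k>0$ on the cap $u_k\ge t_k$. If $t>t_k$, every term in (9) is positive. If $t<-t_k$, every omitted term is negative, and the total is zero. If $|t|\le t_k$, the Glivenko–Cantelli theorem, applied to the positive and negative parts of $v_k$, shows that the normalised sum almost surely converges, uniformly in $t$, to

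$$\int_{u_k>t}v_k\,d\xi=\frac{\langle x_k,y_k\rangle}{|x_k|^2}\int_{u_k>t}u_k\,d\xi.$$

The equality follows from symmetry about the axis $x_k$. The limit is continuous and positive on $[-t_k,t_k]$, which proves (9).

For each $k$ in the support, number the nodes in increasing order of $u_k$. Join consecutive nodes $i$ and $i+1$ by an undirected link of weight

$$\frac{\Sigma_i}{u_k(i+1)-u_k(i)},\qquad\Sigma_i=\sum_{j>i}v_k(j).$$

These weights are nonnegative by (9), and $\Sigma_0=\Sigma_\Omega=0$. Therefore

$$(\Delta^{(k)}u_k)(i)=\Sigma_i-\Sigma_{i-1}=-v_k(i),$$

and so $(Ju)_k+\Delta^{(k)}u_k=cu_k$. Off the support, both sides of this equation vanish for any layer. Hence $c$ is an eigenvalue. ∎

## Appendix: Topology-driven instability in a negative feedback loop

Consider a Goodwin-type loop of $n\ge3$ species. Each species decays, $J_{kk}=-a_k<0$, and responds only to its predecessor, through $J_{k,k-1}$ with indices modulo $n$. The feedback is negative: $\prod_kJ_{k,k-1}=-\beta<0$. No species activates itself, and every proper subsystem is stable.

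We claim that $G(J)$ is the unique root $c>-\min_ka_k$ of

$$\prod_k(a_k+c)=\beta\cos^n(\pi/n).$$

For $z$ with full support, $(Jz)_k/z_k=-a_k+\zeta_k$, where $\zeta_k=J_{k,k-1}z_{k-1}/z_k$. The only constraint on these numbers is $\prod_k\zeta_k=-\beta$. The choice $\zeta_k=(a_k+c)\,e^{\mathrm i\pi/n}/\cos(\pi/n)$ shows that $\Gamma(J)\ge c$.

Suppose that (3) had a nonzero complex solution for some $c'>c$. Then $z_k\ne0$ would force $z_{k-1}\ne0$, so the support would be full. The arguments $\varphi_k$ of the $\zeta_k$ would satisfy $|\varphi_k|<\pi/2$ and $\sum_k|\varphi_k|\ge\pi$. Concavity of $\log\cos$ would then give

$$\prod_k(a_k+c')\le\beta\prod_k\cos\varphi_k\le\beta\cos^n(\pi/n),$$

a contradiction. The claim follows from Theorem 1.

A stable loop can thus be destabilised by a directed network exactly when $\beta>\sec^n(\pi/n)\prod_ka_k$. The opposite strict inequality is the secant condition, which Arcak and Sontag identified with diagonal stability [29].

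For $n=3$, the Routh–Hurwitz criterion says that $J$ is stable exactly when $\beta<(a_1+a_2)(a_2+a_3)(a_3+a_1)$. A real Laplacian eigenvalue only increases the $a_k$, which preserves this inequality. Consequently, whenever

$$8a_1a_2a_3<\beta<(a_1+a_2)(a_2+a_3)(a_3+a_1),$$

the loop is stable on every undirected network for every $D$. It is nevertheless unstable on long directed rings, with diffusion constants whose ratio is arbitrarily close to one. This window is nonempty unless $a_1=a_2=a_3$. For decay rates $(1,1,4)$ it is $32<\beta<50$.
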